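\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lmin}{\lambda_{\min}}

\title[Saddle attractors for stochastic gradient descent]{Avoidance and emergence of saddle attractors for stochastic gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stochastic gradient descent with nondegenerate noise does not converge to a given strict saddle point. We ask whether it can converge to a \emph{set} of strict saddle points, and we answer this for all nonincreasing Robbins--Monro step sizes $(\gamma_n)$. If $\sum_n\gamma_n\log^{-q}(e+1/\gamma_n)=\infty$ for some $q>1$, then for every smooth coercive objective with bounded Hessian, the iterates almost surely have a second-order stationary limit point. No assumption on the critical set is needed. If the series converges for every $q>1$, as it does for $\gamma_n=1/(n+1)$, then in each dimension $d\geq4$ there is such an objective for which the iterates approach a circle of strict saddles with probability as close to one as we wish. Every second-order stationary point of this objective is a global minimizer. The same phenomenon occurs for noiseless gradient descent on an open set of initial points, and in that case four is the smallest possible dimension. The avoidance results adapt an instability estimate of Ha, Kim, Morales and Park for the Kuramoto--Sakaguchi equation.
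\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Many models of learning and reinforcement follow a gradient field in small random steps. Examples include urn processes, adaptive filters and the training of statistical models. Their study goes back to Robbins and Monro \cite{R-M}, and one of its basic principles is that noise prevents the process from being caught by unstable equilibria. In nonconvex optimization, this principle is often used in the following form: if every critical point is either a global minimizer or has a direction of negative curvature, then a gradient method with noise, or with a random initial point, finds the global minimum. In this paper, we determine when this form of the principle is true.

Let $f:\R^d\to\R$ be smooth. Stochastic gradient descent (SGD) is the recursion
\begin{equation}\label{SGD}
x_{n+1}=x_n-\gamma_n\big(\nabla f(x_n)+\xi_{n+1}\big),\qquad n\geq0,
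\end{equation}
where $\gamma_n>0$ is the step size and $\xi_{n+1}$ is a centered noise. A critical point of $f$ is called a \emph{strict saddle} if the Hessian there has a negative eigenvalue.

Pemantle \cite{Pe} and Brandi\`ere and Duflo \cite{B-D} proved that, for nondegenerate noise, convergence to a given linearly unstable point has probability zero. For the noiseless method with a small constant step, the initial points whose orbits converge to a strict saddle form a null set \cite{L-S-J-R,P-P,L-P}. These theorems concern convergent orbits. However, gradient orbits of a smooth function need not converge \cite{P-M,A-M-A}, and their limit set can be a continuum of critical points. Avoidance of sets is known under structural hypotheses, such as a splitting along the set with a uniformly expanding part \cite{B-H,Be}; see also \cite{Br}. For SGD, Mertikopoulos, Hallak, Kavis and Cevher \cite{M-H} treat steps of order $n^{-\alpha}$, $0<\alpha\leq1$, and smooth manifolds of strict saddles along which the nonzero Hessian eigenvalues stay away from zero. Another line of work \cite{G-H,F-L-Z,J-N} finds approximate second-order stationary points in finite time, using a step size tuned to the desired accuracy. To the best of our knowledge, these works leave the following question open.
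\begin{quote}
For a smooth objective with an arbitrary critical set, can the limit set of \eqref{SGD} consist only of strict saddles with positive probability?
\end{quote}

Our purpose is to answer this question by means of an idea of Ha, Kim, Morales and Park \cite{H-K-M-P}. They showed that a smooth density of identical Kuramoto oscillators leaves no mass near the unstable phase, and their argument does not need this phase to converge. It localizes an instability estimate to a window and controls the boundary terms by the dissipation of the gradient flow. We apply the same scheme near a strict saddle. In our setting the dissipation does not always suffice to pay for the boundary terms, and this leads to a sharp condition on the step sizes.

We have three main results. First, if
\begin{equation}\label{S}
\sum_{n}\frac{\gamma_n}{\log^{q}(e+1/\gamma_n)}=\infty\quad\text{for some }q>1,
\end{equation}
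then the answer to the question is no (Theorem \ref{T3.1}). Second, if \eqref{S} fails, then the answer is yes in every dimension $d\geq4$, even for isotropic Gaussian noise and for objectives with no spurious local minima (Theorem \ref{T3.2}). Thus steps of order $(\log n)^a/n$ are safe for every $a>0$, whereas the classical steps of order $1/n$ are not. Third, noiseless gradient descent avoids sets of strict saddles from almost every initial point when $d\leq3$, and this fails when $d\geq4$ (Theorem \ref{T3.3}).

Besides \cite{H-K-M-P}, we use several earlier ideas. Measuring the distance to a center-stable manifold is the method of \cite{Pe,Be}, and logarithmic Lyapunov functions are classical in stochastic stability \cite{Kh}. Bounding displacement by dissipation is known in optimization as ``improve or localize'' \cite{J-N}, and for steps $n^{-\alpha}$ with $\alpha<1$ our first theorem is an asymptotic counterpart of the finite-time results above. To reach the sharp exponent in \eqref{S}, we use Yomdin's quantitative Sard theorem \cite{Yo}. Our counterexample starts from a planar spiral of the type found in \cite{P-M,A-M-A}. We add transverse directions which expand and contract in turn, as they do near an attracting heteroclinic cycle \cite{M-L}.

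The paper is arranged as follows. Section \ref{sec:2} contains our assumptions and the known results that we use. In Section \ref{sec:3}, we state and discuss the main theorems. Section \ref{sec:4} proves avoidance under \eqref{S}, and Section \ref{sec:5} constructs the attracting circle of saddles. Section \ref{sec:6} treats the noiseless method, and Section \ref{sec:7} gives a summary and some remaining questions. In Appendix \ref{App-A}, we extend the local example to the whole space.

\medskip
\noindent Notation: We write $\lmin(x)$ for the smallest eigenvalue of $\nabla^2f(x)$, and $\one\{\cdot\}$ for an indicator. The letter $C$ denotes a finite constant that does not depend on $n$ and may change from line to line.

\section{Preliminaries}\label{sec:2}
In this section, we fix the framework, quote three known results, and recall the argument from \cite{H-K-M-P} that guides our proof.

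\subsection{The stochastic gradient method}
The initial point $x_0$ is deterministic, the noise $(\xi_n)$ is adapted to a filtration $(\mathcal F_n)$, and $\E_n:=\E[\,\cdot\,|\mathcal F_n]$. We use the following assumptions.
\begin{itemize}
\item $(\mathcal H1)$: $f\in C^\infty(\R^d)$, $L:=\sup\|\nabla^2f\|<\infty$, and $f(x)\to\infty$ as $|x|\to\infty$.
\item $(\mathcal H2)$: $(\gamma_n)$ is positive and nonincreasing, $\sum\gamma_n=\infty$, and $\sum\gamma_n^2<\infty$.
\item $(\mathcal H3)$: $\E_n\xi_{n+1}=0$ and $\E_n|\xi_{n+1}|^4\leq M$ for a constant $M$.
\item $(\mathcal H4)$: $\E_n(v\cdot\xi_{n+1})^2\geq\nu|v|^2$ for a constant $\nu>0$ and all $v\in\R^d$.
\end{itemize}
We set
\[
\ell_n:=\log(e+1/\gamma_n),\qquad t_n:=\sum_{k<n}\gamma_k .
\]
Under $(\mathcal H2)$, the sequence $\ell_n\geq1$ is nondecreasing and tends to infinity. The set of limit points of $(x_n)$ is denoted by $\omega$.

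\begin{definition}\label{D2.1}
Let $p$ be a critical point of $f$.
\begin{enumerate}
\item $p$ is a \emph{strict saddle} if $\lmin(p)<0$. Otherwise it is \emph{second-order stationary}.
\item $f$ is \emph{benign} if all its second-order stationary points are global minimizers.
\end{enumerate}
\end{definition}

The basic dissipation estimate is standard.

\begin{lemma}\label{L2.1}
Suppose that $(\mathcal H1)$--$(\mathcal H3)$ hold. Then $\E\sum_n\gamma_n|\nabla f(x_n)|^2<\infty$. Moreover, almost surely, $f(x_n)$ converges and $(x_n)$ is bounded.
\end{lemma}
\begin{proof}
Each $x_n$ is square integrable, because $\nabla f$ is Lipschitz. Once $\gamma_n\leq1/L$, Taylor's formula gives
\[
\E_nf(x_{n+1})\leq f(x_n)-\frac{\gamma_n}{2}|\nabla f(x_n)|^2+\frac{L\sqrt M}{2}\gamma_n^2 .
\]
Summation gives the first claim. For large $n$, the quantity $f(x_n)-\min f+\frac12L\sqrt M\sum_{k\geq n}\gamma_k^2$ is a nonnegative supermartingale, so it converges. Boundedness follows from the coercivity of $f$.
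\end{proof}

\subsection{Three known results}
The first result excludes convergence of the noiseless method to a single strict saddle.

\begin{proposition}\label{P2.1}
\emph{\cite{P-P,L-P}} Suppose that $f\in C^2(\R^d)$, $\|\nabla^2f\|\leq L$ and $0<\gamma<1/L$. Then the set of $x_0$ for which the sequence $x_{n+1}=x_n-\gamma\nabla f(x_n)$ converges to a strict saddle has Lebesgue measure zero.
\end{proposition}

The second is the center-stable manifold theorem for the vector field $-\nabla f$.

\begin{proposition}\label{P2.2}
\emph{\cite{Ke}} Let $p$ be a critical point of $f\in C^\infty(\R^d)$, and let $E$ be the span of the eigenvectors of $\nabla^2f(p)$ with negative eigenvalues. There is a $C^3$ map $g$ from a neighborhood of $0$ in $E^\perp$ to $E$, with $g(0)=0$ and $Dg(0)=0$, such that $\nabla f$ is tangent to the manifold $\{p+w+g(w)\}$ at each of its points.
\end{proposition}

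The third says that a smooth function has few nearly critical values.

\begin{proposition}\label{P2.3}
\emph{\cite{Yo,Y-C}} Let $f\in C^\infty(\R^d)$, $\varrho>0$ and $\eta>0$. There is a constant $C$ such that, for every $\varepsilon\in(0,1]$, the set
\[
f\big(\{x:|x|\leq\varrho,\ |\nabla f(x)|\leq\varepsilon\}\big)
\]
can be covered by at most $C\varepsilon^{-\eta}$ intervals of length $\varepsilon$.
\end{proposition}

Indeed, the quantitative Sard theorem gives the bound $C\varepsilon^{-d/k}$ for $C^k$ functions, and we may take $k$ as large as we wish.

\subsection{The instability estimate for the Kuramoto--Sakaguchi equation}\label{sec:2.3}
The phase density of identical Kuramoto oscillators solves
\[
\partial_t\rho=\partial_\theta\big(KR\rho\sin(\theta-\phi)\big),\qquad Re^{\mathrm i\phi}=\int e^{\mathrm i\theta}\rho\,d\theta .
\]
In \cite[Section 4]{H-K-M-P}, the integral of $\rho^2$ over a window around the unstable phase $\phi(t)+\pi$ is differentiated in time. The interior term has a favorable sign, because the flow expands there. The boundary terms contain $\dot\phi$, which obeys $|\dot\phi|^2\leq K\dot R/R$. Hence they are controlled by the dissipation $\dot R$, and convergence of $\phi$ is never needed. Below, Lemma \ref{L4.2} is our windowed instability estimate, and Lemma \ref{L4.3} provides the dissipation that controls its boundary term.

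\section{Discussion of the main results}\label{sec:3}
In this section, we state the three theorems and explain the mechanism behind each of them.

\subsection{Emergence of second-order stationarity}
We measure time by $t_n$. Near a strict saddle, the noise pushes the iterate to a distance of order $\sqrt{\gamma_n}$ from the center-stable manifold. The instability amplifies this distance to order one in a time of order $\ell_n$. To avoid being expelled, the iterate must therefore slide along the critical set to another neighborhood within that time. This requires a speed $|\nabla f(x_n)|$ of order at least $1/\ell_n$, at a total cost $\sum\gamma_n\ell_n^{-2}$ in dissipation. For smooth $f$, Proposition \ref{P2.3} shows that very little dissipation is available at low speeds, and this replaces the exponent $2$ by any $q>1$.

\begin{theorem}\label{T3.1}
Suppose that $(\mathcal H1)$--$(\mathcal H4)$ hold.
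\begin{enumerate}
\item Let $q=2$, or let $1<q<2$ and assume $\sum\gamma_n^2\ell_n^2<\infty$. Then, for every $\varepsilon>0$, almost surely
\begin{equation}\label{C-1}
\sum_n\frac{\gamma_n}{\ell_n^q}\,\one\big\{|\nabla f(x_n)|\geq\varepsilon\ \text{ or }\ \lmin(x_n)\leq-\varepsilon\big\}<\infty .
\end{equation}
\item If \eqref{S} holds, then almost surely $\omega$ contains a second-order stationary point. In particular, $\PP(\operatorname{dist}(x_n,\mathcal S)\to0)=0$ for every closed set $\mathcal S$ of strict saddles. If $f$ is also benign, then $f(x_n)\to\min f$ almost surely.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:4.3}.
\end{proof}

\subsection{Emergence of saddle attractors}
When \eqref{S} fails, the iterate can afford to slide forever. This alone does not prevent escape, since the instability could follow it. We therefore use two transverse directions. At every point of a circle at least one of them is expanding, but each of them contracts on average over a full turn. If a turn takes much less time than $\ell_n$, the expansion is reversed before it has amplified the noise.

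\begin{theorem}\label{T3.2}
Suppose that $d\geq4$, that $(\mathcal H2)$ holds and that \eqref{S} fails. Let $M,R>0$ and $\delta\in(0,1)$. Then there exist a benign function $f$ satisfying $(\mathcal H1)$ and a circle $\Gamma$ of strict saddles of $f$ with the following property. For every $|x_0|\leq R$ and every noise satisfying $(\mathcal H3)$ with the constant $M$,
\[
\PP\Big(\omega=\Gamma\ \text{ and }\ \lim_{n\to\infty}f(x_n)>\min f\Big)\geq1-\delta .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:5.3}.
\end{proof}

Together, the two theorems characterize the safe step sizes.

\begin{corollary}\label{C3.1}
Let $d\geq4$ and suppose that $(\mathcal H2)$ holds. The following are equivalent.
\begin{enumerate}
\item Condition \eqref{S} holds.
\item For every $x_0$, and all objectives and noises satisfying $(\mathcal H1)$, $(\mathcal H3)$ and $(\mathcal H4)$, the set $\omega$ almost surely contains a second-order stationary point.
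\item For $x_0=0$, independent standard Gaussian noise, and every benign $f$ satisfying $(\mathcal H1)$, we have $f(x_n)\to\min f$ almost surely.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $(\gamma_n)$ be nonincreasing and of order $n^{-\alpha}(\log n)^a$. If $\frac12<\alpha<1$, then \eqref{S} holds. If $\alpha=1$, then $(\mathcal H2)$ holds for $a\geq-1$, while \eqref{S} holds exactly for $a>0$. For $\gamma_n=1/(n+1)$, Theorem \ref{T3.2} shows that the eigenvalue hypothesis in \cite{M-H} cannot be dropped. Since $\sum\gamma_n/\ell_n=\infty$ for these steps, it also shows that \eqref{C-1} is false for $q=1$.
\end{remark}

\subsection{The critical dimension without noise}
Our construction uses four dimensions: one along the circle, one in which the orbit spirals toward the circle, and the two alternating directions. For the noiseless method none of them can be spared.

\begin{theorem}\label{T3.3}
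Consider the recursion $x_{n+1}=x_n-\gamma\nabla f(x_n)$.
\begin{enumerate}
\item Suppose that $d\leq3$, that $(\mathcal H1)$ holds and that $0<\gamma<1/L$. Then, for Lebesgue almost every $x_0$, the set $\omega$ contains a second-order stationary point.
\item Suppose that $d\geq4$. Then there exist a benign $f$ satisfying $(\mathcal H1)$, a circle $\Gamma$ of strict saddles and an open ball $B$ such that $\omega=\Gamma$ for all $x_0\in B$ and all $0<\gamma\leq1/L$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:6}.
\end{proof}

\section{Emergence of second-order stationarity}\label{sec:4}
In this section, we assume $(\mathcal H1)$--$(\mathcal H4)$ and prove Theorem \ref{T3.1}. We fix $\varrho>0$ and set
\[
\tau:=\inf\{n:|x_n|>\varrho\},\qquad\Delta_n:=x_{n+1}-x_n,\qquad G_n:=|\nabla f(x_n)| .
\]
On the event $\{n<\tau\}$, we have
\begin{equation}\label{D-1}
\E_n\Delta_n=-\gamma_n\nabla f(x_n),\qquad\E_n|\Delta_n|^k\leq C\gamma_n^k,\quad 1\leq k\leq4 .
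\end{equation}

\subsection{A windowed instability estimate}
Fix a strict saddle $p$. Let $E\neq\{0\}$ be as in Proposition \ref{P2.2}, and let $\Pi$ be the orthogonal projection onto $E$.

\begin{lemma}\label{L4.1}
There exist $\lambda>0$ and a $C^3$ map $\varphi$ from a neighborhood of $p$ to $E$ such that $\varphi(p)=0$, $D\varphi(p)=\Pi$, and the function $Q:=|\varphi|^2$ satisfies
\[
-\nabla Q\cdot\nabla f\geq2\lambda Q .
\]
\end{lemma}
\begin{proof}
Write $x=p+v+w$ with $v\in E$ and $w\in E^\perp$, and set $\varphi:=v-g(w)$. By Proposition \ref{P2.2}, the map $X:=-D\varphi\,\nabla f$ vanishes where $\varphi=0$. Integrating $\partial_vX$ along the segment from $g(w)$ to $v$, we obtain $X=A(x)\varphi$, where $A$ is continuous and $A(p)=-\nabla^2f(p)|_E$ is positive definite. Since $-\nabla Q\cdot\nabla f=2\varphi\cdot A\varphi$, the claim holds near $p$.
\end{proof}

For a constant $\kappa\geq1$ and a smooth cutoff $0\leq\zeta\leq1$ supported in a small ball around $p$, we introduce the functionals
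\[
\Psi_n:=\log\Big(1+\frac{Q}{\kappa\gamma_n}\Big),\qquad V_n:=\zeta^2\Psi_n ,
\]
where $V_n$ is extended by zero. We take the ball so small that $Q\leq1$ and $\|D\varphi-\Pi\|\leq\frac12$ on it. Then
\begin{equation}\label{D-2}
0\leq V_n\leq\ell_n,\qquad V_n\leq V_{n+1}.
\end{equation}

\begin{lemma}\label{L4.2}
We can choose $\kappa$, a constant $c>0$, and a cutoff $\zeta$ equal to $1$ near $p$, such that for all large $n$, on $\{n<\tau\}$,
\begin{equation}\label{D-3}
\E_nV_n(x_{n+1})-V_n(x_n)\geq c\gamma_n\zeta(x_n)^2-C\gamma_n\zeta(x_n)\ell_nG_n-C\gamma_n^2\ell_n .
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $n$, and functions without an argument are evaluated at $x_n$. Set $D:=Q+\kappa\gamma$. We consider only those $n$ for which $\kappa\gamma\leq1$.

\medskip
\noindent$\bullet$ Step A (Taylor expansion): Since $|\nabla Q|\leq C\sqrt Q$, we have, on the ball,
\[
\nabla\Psi=\frac{\nabla Q}{D},\qquad\nabla^2\Psi=\frac{\nabla^2Q}{D}-\frac{\nabla Q\otimes\nabla Q}{D^2},\qquad|\nabla^k\Psi|\leq C\gamma^{-k/2},\quad1\leq k\leq3 .
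\]
Consequently, at every point of $\R^d$,
\begin{align*}
|\nabla V-\zeta^2\nabla\Psi|&\leq C\zeta\ell,\\
|\nabla^2V-\zeta^2\nabla^2\Psi|&\leq C(\zeta\gamma^{-1/2}+\ell),\\
|\nabla^3V|&\leq C(\zeta^2\gamma^{-3/2}+\gamma^{-1}).
\end{align*}
On the segment from $x_n$ to $x_{n+1}$, the function $\zeta^2$ is at most $\zeta(x_n)^2+C|\Delta|$. Thus, by \eqref{D-1}, the third-order Taylor remainder has conditional mean at most $C(\zeta^2\gamma^{3/2}+\gamma^2)$ in absolute value. We obtain
\begin{equation}\label{D-4}
\E_nV(x_{n+1})-V\geq\zeta^2\mathcal I-C\gamma\zeta\ell G-C\zeta\gamma^{3/2}-C\gamma^2\ell ,
\end{equation}
where
\[
\mathcal I:=-\gamma\nabla\Psi\cdot\nabla f+\tfrac12\E_n\big[\Delta\cdot\nabla^2\Psi\,\Delta\big].
\]
The term $\zeta^2\mathcal I$ is zero when $x_n$ lies outside the ball.

\medskip
\noindent$\bullet$ Step B (Estimate of $\mathcal I$): We have $\frac12\Delta\cdot\nabla^2Q\,\Delta\geq|D\varphi\,\Delta|^2-C\sqrt Q|\Delta|^2$. Moreover, $(\mathcal H3)$, $(\mathcal H4)$ and $\|D\varphi\|\geq\frac12$ give
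\[
\E_n|D\varphi\,\Delta|^2\geq\gamma^2\E_n|D\varphi\,\xi_{n+1}|^2\geq\frac{\nu\gamma^2}{4}.
\]
The constants in this step do not depend on $\zeta$ or $\kappa$. Hence we can choose the ball so small that
\[
\tfrac12\E_n\big[\Delta\cdot\nabla^2Q\,\Delta\big]\geq\frac{\nu\gamma^2}{8}.
\]
For the remaining part of $\nabla^2\Psi$, we use $D\geq\kappa\gamma$ to find
\[
\frac{\E_n(\nabla Q\cdot\Delta)^2}{2D^2}\leq\frac{C_1\gamma^2Q}{D^2}\leq\frac{C_1}{\kappa}\,\frac{\gamma Q}{D}.
\]
We take $\kappa:=\max\{1,C_1/\lambda\}$. Then Lemma \ref{L4.1} yields
\[
\mathcal I\geq\gamma\,\frac{\lambda Q+\nu\gamma/8}{Q+\kappa\gamma}\geq2c\gamma,\qquad2c:=\min\Big\{\lambda,\frac{\nu}{8\kappa}\Big\}.
\]
Finally, we insert this in \eqref{D-4} and use Young's inequality in the form $C\zeta\gamma^{3/2}\leq c\gamma\zeta^2+C'\gamma^2$.
\end{proof}

\subsection{A refined dissipation estimate}
The second term on the right of \eqref{D-3} comes from the boundary of the window. We will control it by
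\[
\mathcal D_n:=\gamma_nG_n^2\,\min\{\ell_n,1/G_n\}^{2-q},
\]
with the convention $1/0=\infty$.

\begin{lemma}\label{L4.3}
Let $q$ be as in Theorem \ref{T3.1}(1). Then $\E\sum_{n<\tau}\mathcal D_n<\infty$.
\end{lemma}
\begin{proof}
For $q=2$, this is Lemma \ref{L2.1}. Let $q<2$, and fix $\eta\in(0,q-1)$. For $j\geq0$, let
\[
\Sigma_j:=f\big(\{|x|\leq\varrho,\ |\nabla f|\leq2^{-j}\}\big).
\]
We mollify the indicator of the $2^{-j}$-neighborhood of $\Sigma_j$ at scale $2^{-j}$. By Proposition \ref{P2.3}, the resulting smooth function $\theta_j:\R\to[0,1]$ satisfies
\[
\theta_j=1\ \text{on }\Sigma_j,\qquad|\theta_j'|\leq C2^j,\qquad\int_\R\theta_j\leq C2^{-(1-\eta)j},
\]
with $C$ independent of $j$. Let $\Theta_j(a):=\int_{-\infty}^a\theta_j$.

By \eqref{D-1} and the bound on $\nabla^2f$, the increment $\delta_n:=f(x_{n+1})-f(x_n)$ satisfies, on $\{n<\tau\}$,
\[
\E_n\delta_n\leq-\gamma_nG_n^2+C\gamma_n^2,\qquad\E_n\delta_n^2\leq C\gamma_n^2 .
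\]
Therefore, on the same event,
\[
\E_n\Theta_j(f(x_{n+1}))-\Theta_j(f(x_n))\leq-\gamma_nG_n^2\,\one\{G_n\leq2^{-j}\}+C2^j\gamma_n^2 .
\]
The indices with $\ell_n\geq2^j$ form a tail of $\mathbb N$, and the sum of $\gamma_n^2$ over this tail is at most $2^{-2j}\sum\gamma_n^2\ell_n^2$. Summing over the tail and using $0\leq\Theta_j\leq C2^{-(1-\eta)j}$, we obtain
\begin{equation}\label{D-5}
\E\sum_{n<\tau}\gamma_nG_n^2\,\one\big\{\min\{\ell_n,1/G_n\}\geq2^j\big\}\leq C2^{-(1-\eta)j}.
\end{equation}
Every $a>0$ satisfies $a^{2-q}\leq1+2\sum_{j\geq0}2^{(2-q)j}\one\{a\geq2^j\}$. Hence Lemma \ref{L2.1} and \eqref{D-5} give
\[
\E\sum_{n<\tau}\mathcal D_n\leq C+C\sum_{j\geq0}2^{-(q-1-\eta)j}<\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T3.1}}\label{sec:4.3}
We split the proof into three steps.

\medskip
\noindent$\bullet$ Step A (Time spent in one window): Let $p$ and $\zeta$ be as in Lemma \ref{L4.2}, and set $W_n:=\ell_n^{-q}V_n(x_n)\in[0,1]$. By \eqref{D-2},
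\[
W_{n+1}\geq\ell_n^{-q}V_n(x_{n+1})-\beta_n,\qquad\beta_n:=\ell_n\big(\ell_n^{-q}-\ell_{n+1}^{-q}\big)\leq q\int_{\ell_n}^{\ell_{n+1}}\frac{da}{a^q}.
\]
In particular, $\sum\beta_n<\infty$.

We now estimate the boundary term in \eqref{D-3}. Let $a:=\ell_nG_n$. We use Young's inequality when $a\leq1$, and $\zeta a\leq a^q$ when $a\geq1$. This gives
\[
C\zeta a\leq\frac c2\zeta^2+C'\min\{a^2,a^q\},\qquad\text{and}\qquad\gamma_n\ell_n^{-q}\min\{a^2,a^q\}=\mathcal D_n .
\]
Thus, for all large $n$, on $\{n<\tau\}$,
\[
\E_nW_{n+1}-W_n\geq\frac c2\,\frac{\gamma_n}{\ell_n^q}\,\zeta(x_n)^2-C\mathcal D_n-C\gamma_n^2-\beta_n .
\]
We multiply by $\one\{n<\tau\}$, take expectations and sum. The left side telescopes and is at most $1$. By Lemma \ref{L4.3},
\begin{equation}\label{D-6}
\E\sum_{n<\tau}\frac{\gamma_n}{\ell_n^q}\,\one\{x_n\in N\}<\infty ,
\end{equation}
where $N$ is a neighborhood of $p$ on which $\zeta=1$.

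\medskip
\noindent$\bullet$ Step B (Proof of (1)): By Lemma \ref{L2.1}, every noncritical point also has a neighborhood $N$ satisfying \eqref{D-6}. Each point of the compact set
\[
\{|x|\leq\varrho:\ |\nabla f(x)|\geq\varepsilon\ \text{ or }\ \lmin(x)\leq-\varepsilon\}
\]
is either noncritical or a strict saddle, so finitely many such neighborhoods cover this set. Hence \eqref{C-1} holds almost surely on $\{\tau=\infty\}$. We let $\varrho\to\infty$ along the integers and use the almost sure boundedness of $(x_n)$.

\medskip
\noindent$\bullet$ Step C (Proof of (2)): If $\sum\gamma_n\ell_n^{-2}=\infty$, we take $q=2$. Otherwise the exponent $q$ in \eqref{S} is less than $2$, and
\[
\sum_n\gamma_n^2\ell_n^2\leq\sup_n(\gamma_n\ell_n^4)\sum_n\gamma_n\ell_n^{-2}<\infty .
\]
In both cases, (1) applies with an exponent $q$ for which $\sum\gamma_n\ell_n^{-q}=\infty$. Thus, almost surely, for every integer $k\geq1$ there are infinitely many $n$ with $|\nabla f(x_n)|<1/k$ and $\lmin(x_n)>-1/k$. Since $(x_n)$ is bounded, it has a second-order stationary limit point $p$. This point lies in no set of strict saddles, and $f(x_n)\to f(p)$ by Lemma \ref{L2.1}. The remaining claims follow. \qed

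\section{Emergence of saddle attractors}\label{sec:5}
In this section, we construct a model objective $F$ and a trapping region for its perturbed gradient steps. We then prove Theorem \ref{T3.2}. Throughout, $d\geq4$, and we write $z=(v,y)\in\R^2\times\R^{d-2}$.

\subsection{Construction of the objective}\label{sec:5.1}
We first choose the angular speed. Let $H$ be a smooth nondecreasing function with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Let $(S_k)_{k\geq1}$ be any sequence with
\begin{equation}\label{E-1}
S_k\geq e^{4k},\qquad S_{k+1}\geq S_k+1 .
\end{equation}
It will be adapted to the step sizes in Section \ref{sec:5.3}. For $s\geq1$, we set
\[
m(s):=1+\sum_{k\geq1}H(s-S_k),\qquad\sigma(s):=\exp\Big(-\int_1^s\frac{m(a)}{a}\,da\Big).
\]
The function $m$ is nondecreasing and tends to infinity, and each of its derivatives is bounded. Moreover, $m(s)\leq1+\frac14\log s$, and $m(s)\leq k$ for $s\leq S_k$. It follows that $\sigma'/\sigma\to0$. It also follows that $\sigma$, $\sqrt\sigma$ and $\int_s^\infty\sigma$, together with all their derivatives, decay faster than every power of $s$. Finally, for $s\geq2$,
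\begin{equation}\label{E-2}
s\leq\frac1{\sigma(s)}\leq s^{m(s)},\qquad\sigma(s/2)\leq2^{m(s)}\sigma(s)\leq2s^{1/4}\sigma(s).
\end{equation}

Next, we define a spiral valley in the plane. Consider the points
\[
v=(r\cos s,r\sin s),\qquad s>3,\qquad|u|<s^{-2},\qquad\text{where }u:=r-1-\frac1s .
\]
Since $\frac1s-\frac1{s+2\pi}>2s^{-2}$ for $s>3$, different windings of this strip are disjoint. Thus $s$ and $u$ are smooth functions on it. Let $\chi$ be a smooth function equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. We set
\[
U(v):=H(s-4)\,\chi(s^2u)\Big(\int_s^\infty\sigma(a)\,da+\frac12\sqrt{\sigma(s)}\,u^2\Big)
\]
on the strip, and $U:=0$ elsewhere. This function is smooth away from the unit circle. On the strip, each of its derivatives is $O(s^{-N})$ for every $N$, and $1/s\leq2(r-1)$. Hence $U\in C^\infty(\R^2)$, and $U$ vanishes to infinite order on the unit circle.

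We now add the transverse directions. Define
\begin{align*}
a_1(v)&:=4v_1^2+4v_1-1,& B_1(s)&:=6+4\sin s+\sin2s,\\
a_2(v)&:=4v_1^2-4v_1-1,& B_2(s)&:=6-4\sin s+\sin2s,
\end{align*}
and $a_j:=1$, $B_j:=6$ for $3\leq j\leq d-2$. Then $1\leq B_j\leq11$, and at $v=(\cos s,\sin s)$ we have
\begin{equation}\label{E-3}
a_j(v)=1+B_j'(s),\qquad\min\{a_1(v),a_2(v)\}=4v_1^2-4|v_1|-1\leq-1 .
\end{equation}
So each $a_j$ has mean $1$ on the circle, although one of them is negative at every point. We set
\[
F_0(v,y):=U(v)+\frac12\sum_{j=1}^{d-2}a_j(v)y_j^2,\qquad\Gamma_0:=\{|v|=1,\ y=0\}.
\]
On $\Gamma_0$ we have $F_0=0$, $\nabla F_0=0$ and $\nabla^2F_0=\operatorname{diag}(0,0,a_1,\dots,a_{d-2})$. By \eqref{E-3}, every point of $\Gamma_0$ is a strict saddle with a Hessian eigenvalue at most $-1$.

\begin{lemma}\label{L5.1}
There is a benign function $F$ which satisfies $(\mathcal H1)$ and coincides with $F_0$ in a neighborhood of $\Gamma_0$.
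\end{lemma}
\begin{proof}
This is a routine modification, which we give in Appendix \ref{App-A}.
\end{proof}

We write $L_F:=\sup\|\nabla^2F\|\geq1$. Since the points of $\Gamma_0$ are not local minimizers, $\min F<0$.

\subsection{A trapping region}
Let $b_j(s):=\exp(-B_j(s)/\sigma(s))$. For a large number $s_*$, we define
\[
\mathcal T:=\Big\{(v,y):\ s\geq s_*,\quad|u|\leq\sqrt{\sigma(s)},\quad|y_j|\leq b_j(s)\ \text{ for all }j\Big\}.
\]

\begin{lemma}\label{L5.2}
If $s_*$ is large enough, then the following holds. Suppose that $z\in\mathcal T$ has angle $s$, and that
\[
0<h\leq1/L_F,\qquad\mathsf e\in\R^d,\qquad|\mathsf e|\leq\exp(-12/\sigma(s)).
\]
Then $\hat z:=z-h(\nabla F(z)+\mathsf e)$ belongs to $\mathcal T$, and its angle $\hat s$ satisfies
\begin{equation}\label{E-4}
\tfrac12h\sigma(s)\leq\hat s-s\leq2h\sigma(s),\qquad\sigma(\hat s)\geq\tfrac12\sigma(s).
\end{equation}
\end{lemma}
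\begin{proof}
We write $\sigma=\sigma(s)$. All $o(\cdot)$ terms refer to $s\to\infty$ and are uniform in $z$, $h$ and $\mathsf e$. For large $s_*$, we have $F=F_0$ near $z$, and both cutoffs in $U$ equal $1$ there.

\medskip
\noindent$\bullet$ Step A (The angle): We differentiate in the polar coordinates $(r,s)$ and use $|u|\leq\sqrt\sigma$ to get
\[
\partial_rU=\sqrt\sigma\,u=O(\sigma),\qquad\partial_sU=-\sigma+\frac{\sqrt\sigma\,u}{s^2}+\frac{\sigma'}{4\sqrt\sigma}u^2=-\sigma+o(\sigma).
\]
The $v$-gradient of $\sum a_jy_j^2$ and the error $\mathsf e$ are both $O(e^{-2/\sigma})=o(\sigma)$. Thus $|\hat v-v|=O(h\sigma)$. Let $(\hat r,\hat s)$ be the polar coordinates of $\hat v$ close to $(r,s)$. Since $r=1+o(1)$ and $h\leq1$, a first-order expansion gives
\[
\hat r-r=-h\sqrt\sigma\,u+o(h\sigma),\qquad\hat s-s=h\sigma(1+o(1)).
\]
Together with $\sigma'/\sigma\to0$, this proves \eqref{E-4}.

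\medskip
\noindent$\bullet$ Step B (The width of the valley): By Step A, $\hat u=(1-h\sqrt\sigma)u+o(h\sigma)$. Therefore
\[
|\hat u|\leq\sqrt\sigma-h\sigma+o(h\sigma),\qquad\text{whereas}\qquad\sqrt{\sigma(\hat s)}=\sqrt\sigma+o(h\sigma).
\]
Hence $|\hat u|\leq\sqrt{\sigma(\hat s)}$ when $s_*$ is large.

\medskip
\noindent$\bullet$ Step C (The transverse directions): We have $\hat y_j=(1-ha_j(v))y_j-h\mathsf e_{j+2}$. The number $a_j(v)$ is a diagonal entry of $\nabla^2F(z)$, so $1-ha_j(v)\geq0$. By \eqref{E-3}, $a_j(v)=1+B_j'(s)+o(1)$. Also $|\mathsf e|\leq e^{-1/\sigma}b_j(s)$, because $B_j\leq11$. These facts give
\[
|\hat y_j|\leq b_j(s)\big(1-h-hB_j'(s)+o(h)\big).
\]
On the other hand, $(\log b_j)'=-(B_j'(s)+o(1))/\sigma$ on the interval $[s,\hat s]$. Hence Step A yields
\[
b_j(\hat s)=b_j(s)\exp\big(-hB_j'(s)+o(h)\big)\geq b_j(s)\big(1-hB_j'(s)+o(h)\big).
\]
Comparing the last two estimates, we obtain $|\hat y_j|\leq b_j(\hat s)$ when $s_*$ is large.
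\end{proof}

We fix such an $s_*$, and a closed ball $\overline B(z_*,\rho_*)\subset\mathcal T\cap\{s\leq s_*+1\}$ with $\rho_*>0$.

\begin{corollary}\label{C5.1}
Let $z_0\in\mathcal T$ and $z_{n+1}=z_n-h_n(\nabla F(z_n)+\mathsf e_n)$. Suppose that every step satisfies the hypotheses of Lemma \ref{L5.2} and that $\sum h_n=\infty$. Then the set of limit points of $(z_n)$ is $\Gamma_0$.
\end{corollary}
\begin{proof}
The angles $s_n$ increase. If they were bounded, then \eqref{E-4} would give $\sum h_n<\infty$. Hence $s_n\to\infty$, and so $\operatorname{dist}(z_n,\Gamma_0)\to0$. Since $s_{n+1}-s_n\to0$, every point of $\Gamma_0$ is a limit point.
\end{proof}

\subsection{Proof of Theorem \ref{T3.2}}\label{sec:5.3}
Assume that $(\mathcal H2)$ holds and that $\sum\gamma_n\ell_n^{-q}<\infty$ for every $q>1$.

\medskip
\noindent$\bullet$ Step A (Choice of the speed): Since $(\ell_n)$ is nondecreasing, $t_n\ell_n^{-q}\leq\sum_k\gamma_k\ell_k^{-q}$. Thus $\ell_n\geq c_qt_n^{1/q}$ for every $q>1$, with $c_q>0$. For each $k$, we use this with some $q<1+\frac1{2k+2}$ to choose $S_k$ satisfying \eqref{E-1} and
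\begin{equation}\label{E-5}
t_n\geq S_k\quad\Longrightarrow\quad\ell_n\geq100\,t_n^{\frac{2k+2}{2k+3}} .
\end{equation}
This choice determines $F$ and $\mathcal T$. We set
\[
c:=\min\Big\{1,\frac1{L_F\gamma_0}\Big\},\qquad h_n:=c\gamma_n\leq\frac1{L_F}.
\]

\medskip
\noindent$\bullet$ Step B (Size of the admissible errors): Let $s^\sharp:=\max\{2s_*+2,S_1,16^4\}$ and $c_0:=\exp(-12/\sigma(s^\sharp))$. Suppose that $z_0\in\overline B(z_*,\rho_*)$, and that $z_1,\dots,z_n$ are obtained by steps of sizes $h_0,\dots,h_{n-1}$ to which Lemma \ref{L5.2} applies. We claim that
\begin{equation}\label{E-6}
\exp(-12/\sigma(s_n))\geq c_0e^{-\ell_n/8}.
\end{equation}
This is clear if $s_n\leq s^\sharp$. Otherwise, write $s:=s_n$ and $P:=1/\sigma(s)$. By \eqref{E-4}, the integral of $1/\sigma$ over $[s_i,s_{i+1}]$ is at most $4h_i\leq4\gamma_i$. Since $s_0\leq s/2$, it follows from \eqref{E-2} that
\[
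4t_n\geq\int_{s/2}^s\frac{da}{\sigma(a)}\geq\frac{s}{2\sigma(s/2)}\geq\frac{s^{3/4}P}{4}.
\]
Hence $t_n\geq s^{1/2}P\geq s$. Choose $k\geq1$ with $S_k<s\leq S_{k+1}$. Then $P\leq s^{k+1}$, and therefore $t_n\geq P^{\frac{2k+3}{2k+2}}$. Since also $t_n\geq S_k$, \eqref{E-5} gives $\ell_n\geq100P$. This implies \eqref{E-6}.

\medskip
\noindent$\bullet$ Step C (Size of the noise): By $(\mathcal H2)$ and $(\mathcal H3)$, the martingale tails $w_n:=\sum_{k\geq n}\gamma_k\xi_{k+1}$ are well defined almost surely. Set
\[
Z:=\sup_ne^{\ell_n/8}|w_n| .
\]
For $j\geq1$, let $n_j$ be the first index with $\ell_n\geq j$. Since $\gamma_k\leq Ce^{-\ell_k}$, Doob's inequality gives
\[
\E\sup_{n\geq n_j}|w_n|^2\leq16\sqrt M\sum_{k\geq n_j}\gamma_k^2\leq Ce^{-j/2}\sum_k\gamma_k\ell_k^{-2}\leq Ce^{-j/2}.
\]
Splitting the indices into the blocks $n_j\leq n<n_{j+1}$, we obtain
\[
\E Z^2\leq C\sum_{j\geq1}e^{(j+1)/4}e^{-j/2}<\infty .
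\]
Thus there is a number $Z_0$, depending only on $M$, $\delta$ and $(\gamma_n)$, such that $\PP(Z\leq Z_0)\geq1-\delta$.

\medskip
\noindent$\bullet$ Step D (Rescaling): We define
\[
\Lambda:=\max\Big\{\frac{R+Z_0}{\rho_*},\frac{L_FZ_0}{c_0}\Big\},\qquad f(x):=c\Lambda^2F\Big(z_*+\frac x\Lambda\Big),\qquad\Gamma:=\Lambda(\Gamma_0-z_*).
\]
Then $f$ is benign and satisfies $(\mathcal H1)$. The circle $\Gamma$ consists of strict saddles, and $f=0>\min f$ on $\Gamma$.

Let $(x_n)$ solve \eqref{SGD} with $|x_0|\leq R$, and set $z_n:=z_*+(x_n-w_n)/\Lambda$. Since $w_n=\gamma_n\xi_{n+1}+w_{n+1}$, we have
\[
z_{n+1}=z_n-h_n\big(\nabla F(z_n)+\mathsf e_n\big),\qquad\mathsf e_n:=\nabla F\Big(z_n+\frac{w_n}\Lambda\Big)-\nabla F(z_n).
\]
On the event $\{Z\leq Z_0\}$,
\[
|z_0-z_*|\leq\rho_*,\qquad|\mathsf e_n|\leq c_0e^{-\ell_n/8}\quad\text{for all }n .
\]
By \eqref{E-6} and induction, Lemma \ref{L5.2} applies at every step. This argument is pathwise, so it does not matter that $w_n$ depends on the future. By Corollary \ref{C5.1}, the limit set of $(z_n)$ is $\Gamma_0$. Since $w_n\to0$, we conclude that $\omega=\Gamma$ and $f(x_n)\to0$ on this event. \qed

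\section{The critical dimension without noise}\label{sec:6}
In this section, we prove Theorem \ref{T3.3}. Assume $(\mathcal H1)$ and $0<\gamma<1/L$, and set $T:=\mathrm{id}-\gamma\nabla f$. This map is a diffeomorphism of $\R^d$, and its orbits satisfy
\begin{equation}\label{F-1}
f(x_{n+1})\leq f(x_n)-\frac\gamma2|\nabla f(x_n)|^2 .
\end{equation}
Hence each orbit is bounded and $x_{n+1}-x_n\to0$. It follows that $\omega$ is a nonempty, compact and connected set of critical points, on which $f$ is constant.

\subsection{Degeneracy of nontrivial limit sets}
The following lemma is a version of the known fact that a one-dimensional kernel cannot prevent convergence in a gradient system (compare \cite{H-R}). We include a short proof.

\begin{lemma}\label{L6.1}
If $\omega$ is not a single point, then $\dim\ker\nabla^2f(p)\geq2$ for every $p\in\omega$.
\end{lemma}
\begin{proof}
Since $\omega$ is a nontrivial continuum, every neighborhood of $p$ contains a nontrivial subcontinuum of $\omega$. In particular, the kernel is not zero.

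Suppose that it has dimension one, and let $\Pi$ be the orthogonal projection onto the range of $\nabla^2f(p)$. Near $p$, the map $\Pi\nabla f$ is a submersion onto this range. Its zero set is a smooth curve $\mathcal C$ that contains all nearby critical points. Hence $\omega$ contains an arc of $\mathcal C$. Let $p'$ be an interior point of this arc. Along the arc, $\nabla f=0$ and $f=f(p')$. Therefore, for $x$ in a ball $B'$ centered at $p'$,
\begin{equation}\label{F-2}
|f(x)-f(p')|\leq C\operatorname{dist}(x,\mathcal C)^2\leq C|\nabla f(x)|^2 .
\end{equation}

The numbers $\epsilon_n:=f(x_n)-f(p')$ decrease to zero. They are positive, since otherwise the orbit would be eventually constant by \eqref{F-1}. Whenever $x_n\in B'$, the estimates \eqref{F-1} and \eqref{F-2} give
\[
\sqrt{\epsilon_n}-\sqrt{\epsilon_{n+1}}\geq\frac{\gamma|\nabla f(x_n)|^2}{4\sqrt{\epsilon_n}}\geq\frac1C|x_{n+1}-x_n| .
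\]
Choose $n$ such that $|x_n-p'|+C\sqrt{\epsilon_n}$ is less than the radius of $B'$. By induction, the orbit stays in $B'$ from then on and has finite length. Thus it converges, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T3.3}}
(1) Suppose that $\omega$ consists only of strict saddles. By Proposition \ref{P2.1}, after discarding a null set of initial points, we may assume that $\omega$ is not a single point. Lemma \ref{L6.1} then forces $d=3$, and at every $p\in\omega$ the Hessian has the eigenvalues $0$, $0$ and $\lmin(p)<0$. Thus $\det DT>1$ on $\omega$. As near the unstable phase in \cite{H-K-M-P}, volume expands there, and this prevents an absolutely continuous ensemble from staying.

To be precise, for $k\geq1$ let $Y_k$ be the compact set of points whose forward orbit remains in
\[
\{|x|\leq k,\ \det DT(x)\geq1+1/k\}.
\]
Then $T(Y_k)\subset Y_k$ and $\operatorname{vol}T(Y_k)\geq(1+1/k)\operatorname{vol}Y_k$, so $\operatorname{vol}Y_k=0$. Since $\omega$ is compact and $\operatorname{dist}(x_n,\omega)\to0$, we have $x_k\in Y_k$ for large $k$. Hence $x_0$ belongs to the null set $\bigcup_kT^{-k}(Y_k)$.

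\medskip
\noindent(2) We take $S_k=e^{4k}$ in Section \ref{sec:5.1}, and set $f:=F$, $\Gamma:=\Gamma_0$ and $B:=B(z_*,\rho_*)$. The claim follows from Lemma \ref{L5.2} and Corollary \ref{C5.1} with $h_n=\gamma$ and $\mathsf e_n=0$. \qed

\section{Conclusion}\label{sec:7}
We have studied whether gradient methods avoid sets of strict saddles when the iterates are not assumed to converge. Among nonincreasing Robbins--Monro step sizes, condition \eqref{S} is sufficient in every dimension and necessary in every dimension $d\geq4$. It compares the time that the noise needs to escape from a saddle with the speed at which a smooth gradient system can keep sliding along its critical set. Steps of order $1/n$ just fail this condition. Without noise, a random initial point is sufficient exactly when $d\leq3$.

We mention three questions that are not answered here. First, Theorem \ref{T3.1} limits the time spent near strict saddles and produces a second-order stationary limit point, but it does not assert that every limit point is second-order stationary. Second, we have not decided whether SGD with steps of order $1/n$ can be trapped when $d=3$. Third, our sharp condition concerns $C^\infty$ objectives. For $C^k$ objectives the quantitative Sard theorem is weaker, and the critical exponent may depend on $k$ and $d$.

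\appendix

\section{Proof of Lemma \ref{L5.1}}\label{App-A}
Choose bounded open neighborhoods $N_1$ and $N_2$ of $\Gamma_0$, with $\overline{N_1}\subset N_2$, such that the smallest eigenvalue of $\nabla^2F_0$ is at most $-\frac34$ on $N_2$.

\medskip
\noindent$\bullet$ Step A (Removing degenerate critical points outside $N_2$): By a cutoff, we obtain a smooth function $F_1$ that equals $F_0$ on $N_2$ and equals $|z|^2/2$ outside a large ball. Let $\psi$ be a smooth function that vanishes on $N_1$ and equals $1$ outside a compact subset of $N_2$. By Sard's theorem, $\nabla F_1$ has regular values $b$ arbitrarily close to $0$. We set
\[
F_2(z):=F_1(z)-\psi(z)\,b\cdot z .
\]
If $b$ is small, the smallest eigenvalue of $\nabla^2F_2$ is at most $-\frac12$ on $N_2$. So all critical points in $N_2$ are strict saddles. The critical points outside $N_2$ are nondegenerate and form a compact set, so there are finitely many of them. Consequently, the second-order stationary points of $F_2$ are finitely many nondegenerate local minimizers $p_1,\dots,p_J\notin N_2$.

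\medskip
\noindent$\bullet$ Step B (Lowering the local minima to a common level): For small $\epsilon>0$, let $D_i$ be the component of $\{F_2<F_2(p_i)+\epsilon\}$ that contains $p_i$. These sets have pairwise disjoint closures and do not meet $N_1$, and $p_i$ is the only critical point in $D_i$. Choose smooth functions $\vartheta_i:\R\to\R$ with $\vartheta_i'>0$ and
\[
\vartheta_i(a)=a\quad\text{for }a\geq F_2(p_i)+\frac\epsilon2,\qquad\vartheta_i(F_2(p_i))=\min F_2-1 .
\]
We define $F:=\vartheta_i\circ F_2$ on $D_i$, and $F:=F_2$ elsewhere. Then $F$ is smooth and has the same critical points as $F_2$. At each of them, the Hessian is multiplied by a positive number. Hence the second-order stationary points of $F$ are $p_1,\dots,p_J$, and all of them are global minimizers. Finally, $F=F_0$ on $N_1$, and $F(z)=|z|^2/2-b\cdot z$ for large $|z|$, so $(\mathcal H1)$ holds. \qed

\end{document}
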